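\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Pp}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\La}{\operatorname{La}}

\title{Embedding tree posets of exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

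\begin{document}
\maketitle

\begin{abstract}
Let $N=\binom n{\lfloor n/2\rfloor}$. Patk\'os proved that, for a fixed tree poset $T$ of height $h$, any $(h-1+\eps)N$ subsets of $[n]$ contain a weak copy of the rooted blow-up $T(x,\lfloor\delta n\rfloor)$. We extend this from blow-ups to all tree posets. Any $(q-1+\eps)N$ subsets of $[n]$ contain a weak copy of every tree poset that fits into $q$ consecutive levels of a Boolean lattice of dimension $c\eps n/q^3$, where $c>0$ is an absolute constant. Such trees may have exponentially many elements. For fixed $q$ the dimension is optimal up to a constant factor, also when $\eps$ tends to zero. We also find strong copies of all tree posets of height at most $q$ with $t$ elements and maximum degree $\Delta$, provided that $\Delta\log_\Delta t\le c_q\eps n$. For $\Delta\ge3$ this is again optimal. As an application, we determine the order of the second term of the extremal function of every tree poset of height two, as long as the dimension it needs lies between a large constant and a small multiple of $n$.
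\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$, the power set of $[n]$ is $2^{[n]}$, and its $k$th level is $\binom{[n]}k$. We abbreviate $N=\binom n{\lfloor n/2\rfloor}$ and $\binom d{\le k}=\sum_{i=0}^k\binom di$.

\medskip

By Sperner's theorem, any $N+1$ subsets of $[n]$ include two comparable sets. Katona and Tarj\'an \cite{KT} began the study of the analogous thresholds for other containment patterns. A \textit{weak copy} of a poset $P$ in $\F\subseteq2^{[n]}$ is the image of an injection $\iota:P\to\F$ with $\iota(u)\subseteq\iota(v)$ whenever $u\preceq v$. The copy is \textit{strong} if these are the only containments. We write $\La(n,P)$ and $\La^*(n,P)$ for the largest size of a family without a weak, respectively strong, copy of $P$.

We are concerned with \textit{tree posets}, the finite posets whose Hasse diagram is a tree. Graph notions such as degrees and paths refer to this diagram. The \textit{height} $h(T)$ is the size of a largest chain.

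\begin{theorem}[Bukh \cite{Bukh}]
Every fixed tree poset $T$ satisfies $\La(n,T)=(h(T)-1+O(1/n))N$.
\end{theorem}

Boehnlein and Jiang \cite{BJ} obtained the same leading term for $\La^*(n,T)$. Supersaturation, counting and random versions appear in \cite{BGW,JLSY,PT}. For such questions it is useful to embed trees that grow with $n$, and Patk\'os and Treglown \cite{PT} proposed the following ones.

\begin{definition}
Root a tree poset $T$ at $x$. The \textit{blow-up} $T(x,b)$ is grown from a single copy of $x$: whenever $u$ is a child of $v$ in $T$, each copy of $v$ receives $b$ copies of $u$ of its own as children. The new edges are oriented like $uv$.
\end{definition}

They conjectured that $b$ can be taken linear in $n$, and verified this for some trees. Balogh, Garcia and Wigal \cite{BGW} embedded blow-ups with $b=\log n$, and the conjecture was recently settled.

\begin{theorem}[Patk\'os \cite{P}]\label{thm:P}
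For every tree poset $T$ and $\eps>0$ there is $\delta>0$ such that, for large $n$ and all $x\in T$, any $(h(T)-1+\eps)N$ subsets of $[n]$ contain a weak copy of $T(x,\lfloor\delta n\rfloor)$.
\end{theorem}

These blow-ups have bounded radius and polynomial size, and the proof gives a value of $\delta$ below $\eps2^{-|T|^{h(T)}}$. We ask which trees of arbitrary shape and size such a family must contain. The closest results we know on exponentially large structures are the following two. Long \cite{Long} found a path of length $2^d-1$ in every subgraph of a hypercube with minimum degree $d$. Galliano and Kang \cite{GK} showed that a family whose comparability graph has only components of order $2^{o(n/\log n)}$ has at most $(1+o(1))N$ members.

The family of the $q$ middle levels gives an obvious restriction. For $q\ge h(T)$, let $d_q(T)$ be the least $d$ such that $T$ has a weak copy in at most $q$ consecutive levels of $2^{[d]}$. Then we need $d_q(T)\le n$. Our main result says that, up to a constant factor, nothing else is needed.

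\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $q\ge2$, $0<\eps\le1$, and let $\F\subseteq2^{[n]}$ satisfy $|\F|\ge(q-1+\eps)N$. Then $\F$ contains a weak copy of every tree poset $T$ of height at most $q$ with
\[
 d_q(T)\le\frac{c\,\eps n}{q^3}.
\]
\end{theorem}

All of $T$, $q$ and $\eps$ may depend on $n$. For blow-ups we obtain Theorem~\ref{thm:P} with $\delta=c\eps/(h(T)^3|T|)$. Our second result concerns strong copies.

\begin{theorem}\label{thm:strong}
For every $q\ge2$ there is $c_q>0$ with the following property. Let $0<\eps\le1$, and let $\F\subseteq2^{[n]}$ satisfy $|\F|\ge(q-1+\eps)N$. Let $t>\Delta\ge2$, and let $T$ be a tree poset of height at most $q$ with at most $t$ elements and maximum degree at most $\Delta$. Put $d=\max\{d_q(T),2\}$. Then $\F$ contains a strong copy of $T$ if either
\begin{enumerate}
\item[(i)] $\Delta\log_\Delta t\le c_q\eps n$, or
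\item[(ii)] $d+\min\{\Delta,d\}\cdot\min\{\log_2d,\log_dt\}\le c_q\eps n$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:cor} we show that Theorem~\ref{thm:main}, and condition (i) for $\Delta\ge3$, are optimal up to factors depending on $q$. For $q=2$, Theorem~\ref{thm:main} is optimal for each individual tree with $d_2(T)$ large. The left side of (ii) is $O(d)$ if $\Delta=O(d/\log d)$ or $t=d^{O(1)}$, and it is always $O(d\log d)$. We do not know whether this logarithm can be removed for all trees.

\medskip

The proof separates the family from the tree. The part dealing with the family adapts the pruning argument of \cite{P} to the traces of the sets on about half of the ground set. The part dealing with the tree is a greedy embedding guided by a potential function, in the spirit of Erd\H os and Selfridge \cite{ES}. It uses only the growth of balls in the tree. Growth conditions play a similar role in the work of Krauthgamer and Lee \cite{KL} on embeddings into $\mathbb Z^d$.

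We write $\dist(X,Y)=|X\triangle Y|$. The \textit{Lubell mass} $\lambda_n(\A)=\sum_{A\in\A}\binom n{|A|}^{-1}$ is the expected number of members of $\A$ on a uniformly random maximal chain, and it is at least $|\A|/N$. Implicit constants are absolute unless a subscript says otherwise.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:strong}}

We begin with an outline. Comparable members of $\F$ may differ in many elements, which is why short and long edges are treated separately in \cite{P}. Proposition~\ref{prop:system} removes this difficulty. It finds a set $W$ and a containment graph of large minimum degree in which every edge changes exactly one element of $W$. From then on we look only at traces on $W$. Lemma~\ref{lem:drift} shows that most steps in this graph lead away from a given collection of traces. We use this to find weak copies in Lemma~\ref{lem:weak} and strong copies in Lemma~\ref{lem:strong}.

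\begin{definition}
A \textit{$(q,K)$-system} in $\F$ consists of a set $W\subseteq[n]$ and nonempty families $\V_1,\dots,\V_q\subseteq\F$ with the following properties.
\begin{enumerate}
\item For some integer $a$, we have $|A\cap W|=a+i$ for all $i\in[q]$ and $A\in\V_i$.
\item If $A\in\V_i$ and $j\in[q]$ with $|i-j|=1$, then at least $K$ elements $w\in W$ \textit{lead from $A$ to $\V_j$}. This means that some $B\in\V_j$ is comparable with $A$ and satisfies $(A\triangle B)\cap W=\{w\}$.
\end{enumerate}
\end{definition}

By the first property, $B\supset A$ if $j=i+1$, and $B\subset A$ if $j=i-1$.

\begin{proposition}\label{prop:system}
There is an absolute constant $n_0$ such that the following holds. Let $n\ge n_0$, $q\ge2$, $0<\eps\le1$, and let $K$ be a positive integer with $10q^3K\le\eps n$. Then every $\F\subseteq2^{[n]}$ with $|\F|\ge(q-1+\eps)N$ contains a $(q,K)$-system.
\end{proposition}

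\begin{proof}
Note that $\eps\ge1/n$ and $q\le n^{1/3}$. Let $\A=\{A\in\F:n/3\le|A|\le2n/3\}$. By Chernoff's inequality, $|\F\setminus\A|\le2^{n+1}e^{-n/18}\le\eps N/2$. Hence $\lambda:=\lambda_n(\A)\ge q-1+\eps/2$, and so
\begin{equation}\label{eq:lambda}
 \lambda-q+1\ge\frac{\eps\lambda}{2q}.
\end{equation}

Put $m=\lfloor n/4\rfloor$ and $n'=n-2m-q+1$. Order $[n]$ uniformly at random and name its elements
\[
 z_1,\dots,z_m,\quad w_1,\dots,w_{q-1},\quad y_1,\dots,y_{n'},\quad z_{m+1},\dots,z_{2m}.
\]
Let $W$ consist of all the $z_j$ and $w_j$. For $i\in[q]$ and $0\le s\le n'$ put
\[
 X_i=\{z_1,\dots,z_m,w_1,\dots,w_{i-1}\},\qquad Y_s=\{y_1,\dots,y_s\},
\]
and let $\Pp_i=\A\cap\{X_i\cup Y_s:0\le s\le n'\}$. For fixed $i$, the sizes of the sets $X_i\cup Y_s$ include every integer in $[n/3,2n/3]$, and each of these sets is uniform on its level. Thus $\E|\Pp_i|=\lambda$.

A \textit{thread} is a chain $A_1\subset\dots\subset A_q$ with $A_i\in\Pp_i$. Let $\nu$ be the largest number of pairwise disjoint threads, and let $\mathscr C$ be a uniformly random maximal chain. We claim that for every $k\ge1$,
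\begin{equation}\label{eq:domination}
 \Pr(\nu\ge k)\ge\Pr(|\A\cap\mathscr C|\ge qk).
\end{equation}
Fix a sequence $\boldsymbol p$ of integers $p_1<\dots<p_{qk}$ in $[n/3,2n/3]$, and put $p_0=0$. Rearrange our ordering by moving each $w_i$ to position $p_{ik}+1$, keeping the relative order of the other elements. This is a fixed permutation of the positions, so the resulting maximal chain $\mathscr C_{\boldsymbol p}$ is uniform. Let $E_{\boldsymbol p}$ be the event that the $qk$ smallest members of $\A\cap\mathscr C_{\boldsymbol p}$ exist and have sizes $p_1,\dots,p_{qk}$. Then
\[
 \sum_{\boldsymbol p}\Pr(E_{\boldsymbol p})=\Pr(|\A\cap\mathscr C|\ge qk).
\]
In the range of sizes $(p_{(i-1)k},p_{ik}]$, the families $\A\cap\mathscr C_{\boldsymbol p}$ and $\Pp_i$ coincide. So on $E_{\boldsymbol p}$, the numbers $p_{(i-1)k+1},\dots,p_{ik}$ are the $k$ smallest sizes in $\Pp_i$ that exceed $p_{(i-1)k}$. This determines $\boldsymbol p$ recursively from $\Pp_1,\dots,\Pp_q$, and hence the events $E_{\boldsymbol p}$ are pairwise disjoint. Each of them yields $k$ disjoint threads, which proves \eqref{eq:domination}. Summing over $k$ and using \eqref{eq:lambda}, we get
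\begin{equation}\label{eq:nu}
 \E\nu\ge\E\left\lfloor\frac{|\A\cap\mathscr C|}q\right\rfloor\ge\frac{\lambda-q+1}q\ge\frac{\eps\lambda}{2q^2}.
\end{equation}

\medskip\noindent
Call $(W,y_1,\dots,y_{n'})$ the \textit{frame}. For each frame we run a pruning process that depends on the frame alone. Initially,
\[
 \V_i=\A\cap\{X\cup Y_s:X\subseteq W,\ |X|=m+i-1,\ 0\le s\le n'\}.
\]
As long as there are $A\in\V_i$ and $j\in[q]$ with $|i-j|=1$ such that fewer than $K$ elements lead from $A$ to the current $\V_j$, delete one such $A$. Record one such index $j(A)$, together with the set $R(A)$ of elements that lead from $A$ to $\V_{j(A)}$ at that moment. If any set survives, then every $\V_i$ is nonempty, and we have a $(q,K)$-system.

Suppose that everything is deleted, for every frame. Say that $A\in\Pp_i$ is \textit{hit} if the unique element of $X_i\triangle X_{j(A)}$ belongs to $R(A)$. The member of a thread that is deleted first is hit, because the rest of the thread is still present at that time. So $\nu$ is at most the number of hit sets.

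Condition on the frame and on $X_i$. This determines $\Pp_i$ and all the records. If $i<q$, then $w_i$ is uniform in $W\setminus X_i$, and if $i>1$, then $w_{i-1}$ is uniform in $X_i$. Both sets have at least $m\ge n/5$ elements, so each $A\in\Pp_i$ is hit with probability less than $5K/n$. Therefore
\[
 \E\nu<\frac{5K}n\cdot q\lambda\le\frac{\eps\lambda}{2q^2},
\]
contradicting \eqref{eq:nu}.
\end{proof}

Next we isolate the property of the trees that we use. A \textit{ranked tree} is a rooted tree poset $T$ with a map $\ell:T\to[q]$ such that $u\prec v$ implies $\ell(u)<\ell(v)$. The edge $uv$ has length $|\ell(u)-\ell(v)|$, and $\|uv\|$ denotes the resulting distance between any two vertices. The words parent, child, ancestor and descendant refer to the root, not to the order. A vertex counts as its own ancestor and descendant.

\begin{definition}
A ranked tree has \textit{growth at most $d$} if, for every $\rho\ge0$, every vertex has at most $\binom d{\le\rho}$ descendants within distance $\rho$. In particular it has at most $2^d$ vertices.
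\end{definition}

\begin{lemma}\label{lem:growth}
Let $T$ be a tree poset of height at most $q$. With suitable roots and ranks,
\begin{enumerate}
\item $T$ has growth at most $d_q(T)$;
\item if $|T|\le t$ and $T$ has maximum degree at most $\Delta$, where $\Delta\ge2$, then $T$ has growth at most $\Delta\lceil\log_\Delta t\rceil$;
\item $T(x,b)$ has growth at most $b|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a weak copy $\iota$ as in the definition of $d_q(T)$ and rank the elements by their levels. Then $\dist(\iota(u),\iota(v))\le\|uv\|$, so balls of $T$ inject into Hamming balls.

For (2) and (3) any ranks will do, since all edges have length at least one. In (2), put $k=\lceil\log_\Delta t\rceil$. For $i\le k$, at most $\Delta^i\le\binom{\Delta k}i$ descendants of a vertex are $i$ edges away from it. Larger radii are covered by $t\le\Delta^k\le\binom{\Delta k}k$. In (3), the number of descendants $i$ edges away from a vertex is at most $b^i\binom{|T|}i\le\binom{b|T|}i$.
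\end{proof}

From now on $r\ge3$ is an integer and $K=2^{11}r$. Define
\[
 \ph(k)=\frac{k!}{(32r)^k}\quad(0\le k\le r),\qquad\ph(k)=\ph(r)\quad(k>r),
\]
and write $\ph(X,Y)=\ph(\dist(X,Y))$. The function $\ph$ is nonincreasing and $\ph(0)=1$. Using $k!\le k^k$ and $\binom r{\le k}\le(er/k)^k$, we have
\begin{equation}\label{eq:phi}
 \ph(k+1)\ge\frac{\ph(k)}K\ \ (k\ge0),\qquad\ph(r)\le2^{-5r},\qquad\binom r{\le k}\ph(k)\le8^{-k}\ \ (0\le k\le r).
\end{equation}

\begin{lemma}\label{lem:drift}
Let $\Phi(X)=\sum_j\omega_j\ph(X,Y_j)$, where $Y_j\subseteq W$ and the weights $\omega_j\ge0$ have sum at most $2^{5r-5}$. Let $X,\Lambda\subseteq W$ satisfy $\Phi(X)\le1$ and $|\Lambda|=K$. Then at most $K/4$ elements $w\in\Lambda$ have $\Phi(X\triangle\{w\})>1/2$.
\end{lemma}

\begin{proof}
Let $w$ be uniform in $\Lambda$, and let $\dist(X,Y)=k$. At most $k$ choices of $w$ bring $X$ closer to $Y$. For $k<r$ this gives
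\[
 \E\,\ph(X\triangle\{w\},Y)\le\frac kK\ph(k-1)+\ph(k+1)\le\left(\frac1{64}+\frac1{32}\right)\ph(k)\le\frac{\ph(k)}{16},
\]
where the first term is absent if $k=0$. For $k=r$ the expectation is at most $\ph(r)/64+\ph(r)$, and for $k>r$ it equals $\ph(r)$. Hence
\[
 \E\,\Phi(X\triangle\{w\})\le\frac{\Phi(X)}{16}+2\ph(r)2^{5r-5}\le\frac18,
\]
and Markov's inequality finishes the proof.
\end{proof}

Both embeddings are built in the same way. In a $(q,K)$-system, for every $A\in\V_i$ and $j\in[q]$ with $|i-j|=1$, fix a \textit{list} $\Lambda(A,j)$ of exactly $K$ elements leading from $A$ to $\V_j$. For each of them fix one corresponding set $B$, and call the move from $A$ to $B$ a \textit{step}.

Let $S$ be a ranked tree with all edges of length one. We send its root $x$ to any $A_x\in\V_{\ell(x)}$. To \textit{place} a vertex $y$ whose parent $v$ has been placed, we choose a \textit{marker} $w_y\in\Lambda(A_v,\ell(y))$ and take the corresponding step to a set $A_y$. The map $y\mapsto A_y$ is then order-preserving, and the traces $X_y=A_y\cap W$ satisfy $X_y=X_v\triangle\{w_y\}$. Markers will always be \textit{fresh}, meaning that $w_y$ differs from the markers of the $r-1$ nearest proper ancestors of $y$. Consequently,
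\begin{equation}\label{eq:geodesic}
 \dist(X_a,X_y)=\|ay\|\quad\text{whenever $a$ is an ancestor of $y$ and $\|ay\|\le r$.}
\end{equation}

\begin{lemma}\label{lem:weak}
Every $(q,2^{11}r)$-system contains a weak copy of every ranked tree $T$ of growth at most $r$.
\end{lemma}

\begin{proof}
Put $t=|T|\le2^r$. Subdivide the edges of $T$ into monotone paths with edges of length one, as in \cite{Bukh}, and call the resulting ranked tree $S$. We place the vertices of $S$ in depth-first order.

For $y\in S$, let $E(y)$ be the set of elements of $T$ that are placed before $y$ and are not ancestors of $y$. Let $F(y)$ be the set of ancestors $a\in T$ of $y$ with $\|ay\|\ge r$. Define
\[
 \Phi_y(X)=\sum_{u\in E(y)}\ph(X,X_u)+8t\sum_{a\in F(y)}\ph(X,X_a).
\]
We will ensure that
\begin{equation}\label{eq:inv-weak}
 \Phi_y(X_y)\le5/8\qquad\text{for all }y\in S.
\end{equation}
This is trivial at the root. Suppose that $y$ is the next vertex and $v$ is its parent. Put
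\[
 \Psi(X)=\Phi_v(X)+\sum_{u\in E(y)\setminus E(v)}\ph(X,X_u).
\]
As the order is depth-first, $E(y)\setminus E(v)$ consists of proper descendants of $v$. It is empty unless $v\in T$, since a subdivision vertex has only one child. By \eqref{eq:geodesic}, the growth condition and \eqref{eq:phi}, its elements with $\|vu\|<r$ contribute at most $\sum_{k\ge1}8^{-k}=1/7$ to $\Psi(X_v)$. If $\|vu\|\ge r$, then $v\in F(u)$, and \eqref{eq:inv-weak} for $u$ gives $\ph(X_v,X_u)\le1/(8t)$. Therefore
\[
 \Psi(X_v)\le\frac58+\frac17+\frac18<1.
\]
The weights in $\Psi$ sum to at most $t+8t^2\le9\cdot4^r\le2^{5r-5}$. By Lemma~\ref{lem:drift} we can choose a fresh marker with $\Psi(X_y)\le1/2$. The set $F(y)\setminus F(v)$ has at most one element, and that element is at distance exactly $r$ from $y$. So $\Phi_y(X_y)\le1/2+8t\ph(r)\le5/8$, as required.

Finally, let $u,y\in T$ with $u$ placed before $y$. If $u\in E(y)\cup F(y)$, then $X_u\ne X_y$ by \eqref{eq:inv-weak}, because $\ph(0)=1$. Otherwise $X_u\ne X_y$ by \eqref{eq:geodesic}. Thus $y\mapsto A_y$ is injective on $T$.
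\end{proof}

\begin{remark}
The levels $K,\dots,K+q-1$ of $2^{[2K+q-1]}$ form a $(q,K)$-system. So growth at most $r$ implies $d_q(T)\le2^{12}r+q$, which is a converse to Lemma~\ref{lem:growth}(1).
\end{remark}

For strong copies we must also exclude unwanted containments. The potential does this for pairs that are far apart in the tree. For nearby pairs we make different parts of the tree use disjoint sets of markers.

\begin{lemma}\label{lem:strong}
For every $q\ge2$ there is $C_q$ such that the following holds. Let $d,t,\Delta\ge2$, and let $T$ be a ranked tree of growth at most $d$ with at most $t$ elements and maximum degree at most $\Delta$. Put
\[
 D=\min\{\Delta,d+1\},\qquad\mu=\min\{\log_2d,\log_dt\},\qquad r=\lceil C_q(d+D\mu)\rceil.
\]
Then every $(q,2^{11}r)$-system contains a strong copy of $T$.
\end{lemma}

\begin{proof}
We take $C_q$ large, so that $r\ge d$ and $r$ is large in terms of $q$.

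\medskip\noindent
\textit{Refining the tree.} Let $v\in T$ and $i\in[q]$, with $j=|i-\ell(v)|\ge1$. The vertex $v$ has at most $\min\{\Delta,\binom d{\le j}\}\le D^j$ children of rank $i$. If there are any, replace their edges to $v$ by a tree rooted at $v$ whose leaves are these children, all at depth $j$. We choose this tree so that every vertex has at most $D$ children and the ranks move monotonically from $\ell(v)$ to $i$.

Doing this for all $v$ and $i$ gives a ranked tree $S$ with edges of length one, in which every vertex has at most $qD$ children. Its size $s$ is at most $q|T|\le q\min\{t,2^r\}$. Two leaves of an inserted tree are not joined by a monotone path, so $S$ induces the original order on $T$. It therefore suffices to find a strong copy of $S$.

Let $a_\rho(p)$ be the number of descendants of $p\in S$ at distance exactly $\rho$. Each of them has a descendant in $T$ within distance $q$, and these are distinct. Also $p$ has an ancestor in $T$ within distance $q$. Distances from ancestors to descendants in $T$ are unchanged, so
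\begin{equation}\label{eq:a}
 a_\rho(p)\le\binom r{\le\rho+2q}\le K^{2q}\binom r{\le\rho}.
\end{equation}

\medskip\noindent
\textit{Parameters.} Put
\[
 L=\bigl\lceil\min\{2q\log_2K,\ 6q+2\log_Ks\}\bigr\rceil,\quad M=L+2q,\quad g=qD+\lceil(M+q+1)\ln(2K)\rceil.
\]
Since $M=O_q(\log K)$, $s\le q2^r$ and $r$ is large, we have
\begin{equation}\label{eq:large}
 64M\le\sqrt K,\qquad K^M<4^r,\qquad8sK^{2q}\le4^r,\qquad s(K^q+4^r)\le2^{5r-5}.
\end{equation}
In particular $M<r$. We need two further estimates. First, every $p\in S$ satisfies
\begin{equation}\label{eq:tail}
 \sum_{L\le\rho<r}a_\rho(p)\ph(\rho)\le\frac1{8K^{2q}}.
\end{equation}
Indeed, if $L\ge2q\log_2K$, then \eqref{eq:a} and \eqref{eq:phi} bound the sum by $2K^{2q}8^{-L}\le2K^{-4q}$. Otherwise $L\ge6q+2\log_Ks$, and the sum is at most $s\ph(L)\le s(64L/K)^L\le sK^{-L/2}\le K^{-3q}$. Second,
\begin{equation}\label{eq:budget}
 64g\cdot q(M+1)\le K/4.
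\end{equation}
To see this, note that $\log K=O(\log C_q+\log d)$ and $\log_Ks\le1+\log_dt$. Hence $M=O_q(\mu+\log C_q)$. The left side of \eqref{eq:budget} is therefore
\[
 O_q\bigl((d+D\mu)\log C_q+\log^3K\bigr)=O_q\left(\frac{K\log C_q}{C_q}+\log^3K\right),
\]
which is at most $K/4$ when $C_q$ is large.

\medskip\noindent
\textit{Batches.} A nonroot vertex has type \textit{up} or \textit{down} according as it is above or below its parent in the order. The root has type up. A \textit{turn} is the root, or a vertex whose type differs from that of its parent. For a turn $p$, the \textit{batch} $B(p)$ consists of the proper descendants $y$ of $p$ such that no vertex strictly between $p$ and $y$ is a turn. The batches partition the nonroot vertices, and siblings lie in the same batch. For $y\in B(p)$, the path from $p$ to the parent of $y$ is monotone, so $\|py\|\le q$.

We go through the turns in depth-first order. At the turn $p$ we place $B(p)$ in $q$ \textit{rounds}, where round $i$ places the vertices at distance $i$ from $p$. Write $u\wedge v$ for the last common ancestor of $u$ and $v$. Let $E(p)$ be the set of vertices $u$ that are placed before $B(p)$ and have distance at least $L$ from $u\wedge p$. Let $F(y)$ be the set of ancestors $a\in S$ of $y$ with $\|ay\|\ge r$. For $y\in B(p)\cup\{p\}$ put
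\[
 \Phi_{p,y}(X)=K^q\sum_{u\in E(p)}\ph(X,X_u)+4^r\sum_{a\in F(y)}\ph(X,X_a).
\]
By \eqref{eq:large}, the weights are small enough for Lemma~\ref{lem:drift}. A list $\Lambda(A,j)$ is \textit{near $p$} if $A$ can be reached from $A_p$ in at most $M+q$ steps. We choose fresh markers so that the following hold for every turn $p$.
\begin{enumerate}
\item[(a)] $\Phi_{p,y}(X_y)\le5/8$ for all $y\in B(p)$.
\item[(b)] Siblings in $B(p)$ have different markers, and different rounds of $B(p)$ use disjoint sets of markers.
\item[(c)] If a turn $p'$ is a proper ancestor of $p$ with $\|p'p\|\le M$, then $B(p)$ uses no marker of $B(p')$.
\item[(d)] Each round of $B(p)$ uses at most $64g$ elements of any list near $p$.
\end{enumerate}

\medskip\noindent
\textit{Placing a batch.} We first show that $\Phi_{p,p}(X_p)\le1$ when the turn $p$ is reached. This is trivial for the root, so let $p\in B(p_0)$. All vertices placed from the start of $B(p_0)$ until now are descendants of $p_0$. Hence every $u\in E(p)\setminus E(p_0)$ is a descendant of $p_0$, and $\|p_0u\|\ge L$. As $\|p_0p\|\le q$, we have $\ph(X_p,X_u)\le K^q\ph(X_{p_0},X_u)$ by \eqref{eq:phi}. If $\|p_0u\|\ge r$, then (a) for $u$ gives $\ph(X_{p_0},X_u)\le4^{-r}$. For the other $u$ we use \eqref{eq:geodesic} and \eqref{eq:tail}. Together with \eqref{eq:large}, this gives
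\[
 \Phi_{p,p}(X_p)\le\Phi_{p_0,p}(X_p)+K^{2q}\left(\frac1{8K^{2q}}+\frac s{4^r}\right)\le\frac78.
\]

Now consider a vertex $y$ of the current round, with parent $v$. Then $\Phi_{p,v}(X_v)\le1$. Call $w\in\Lambda(A_v,\ell(y))$ \textit{allowed} for $y$ if it is fresh, satisfies $\Phi_{p,v}(X_v\triangle\{w\})\le1/2$, and was used neither in an earlier round of $B(p)$ nor in a batch $B(p')$ as in (c). The last condition involves at most $q(M+1)$ rounds, and the list is near $p$ and near each such $p'$. By (d) and \eqref{eq:budget}, that condition excludes at most $K/4$ elements. Freshness excludes fewer than $r$, and by Lemma~\ref{lem:drift} the potential excludes at most $K/4$. So at least $K/4$ elements are allowed.

Form $Z\subseteq W$ by taking each element independently with probability $32g/K$. By Chernoff's inequality, $Z$ contains fewer than $g$ elements allowed for a given $y$ with probability at most $e^{-3g}$. It contains more than $64g$ elements of a given list with probability at most $e^{-3g}$ as well. The round has at most $(qD)^q\le K^q\le e^g$ vertices, and at most $(2K)^{M+q+1}\le e^g$ lists are near $p$. So some $Z$ avoids all these events.

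Give each vertex of the round an allowed marker from this $Z$. Since $qD\le g$, siblings can be given different markers. Then (b), (c) and (d) hold. So does (a), because $\Phi_{p,y}(X_y)\le1/2+4^r\ph(r)\le5/8$.

\medskip\noindent
\textit{The copy is strong.} If $a$ is an ancestor of $y$, then
\begin{equation}\label{eq:spread}
 \dist(X_a,X_y)\ge\min\{\|ay\|,M\}.
\end{equation}
For $\|ay\|\le r$ this follows from \eqref{eq:geodesic}. Otherwise (a) gives $\ph(X_a,X_y)\le4^{-r}<K^{-M}\le\ph(M)$.

Suppose that $u\ne u'$ and $X_{u'}\subseteq X_u$. It remains to prove that $u'\prec u$, which also gives injectivity. Note that
\begin{equation}\label{eq:close}
 \dist(X_u,X_{u'})=\ell(u)-\ell(u')<q.
\end{equation}
Let $z=u\wedge u'$. If $z\in\{u,u'\}$, then \eqref{eq:spread} and \eqref{eq:close} give $\|uu'\|\le\ell(u)-\ell(u')$, so the path from $u'$ to $u$ is increasing. Assume from now on that $z\notin\{u,u'\}$. The \textit{legs} of $u$ and $u'$ are the paths from $z$ to these vertices, with $z$ removed.

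We claim that both legs have at most $L+q$ vertices. This is clear if $u$ and $u'$ lie in the same batch. Otherwise write $\{u,u'\}=\{u_1,u_2\}$, where $u_1$ is placed before the batch $B(p)$ containing $u_2$. Then $u_1$ is not a descendant of $p$, so $z=u_1\wedge p$. If $\|zu_1\|\ge L$, then $u_1\in E(p)$, and (a) gives $\ph(X_u,X_{u'})<K^{-q}\le\ph(q)$. This contradicts \eqref{eq:close}. Hence $\|zu_1\|<L$, so $\dist(X_z,X_{u_2})<L+q$. Now \eqref{eq:spread} gives $\|zu_2\|<L+q$, proving the claim.

In particular, the markers along each leg are distinct. Call a vertex of a leg \textit{private} if its marker does not occur on the other leg. Since $X_{u'}\subseteq X_u$, private vertices have type up on the leg of $u$ and type down on the leg of $u'$.

Let $B$ be the batch containing the children of $z$. Both legs lie within distance $M$ of the turn defining $B$. So by (c), no vertex of a leg outside $B$ uses a marker of $B$. Together with (b), this shows that the first vertices of the two legs are private. They therefore have opposite types, and exactly one of them is a turn. Suppose it is the one on the leg of $u'$; the other case is symmetric.

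The leg of $u'$ then meets $B$ only in its first vertex. Hence all vertices of the leg of $u$ that lie in $B$ are private, and so have type up. None of them is a turn, so the whole leg of $u$ lies in $B$. It follows that all vertices of the leg of $u'$ are private too, and so have type down. Thus $u'\prec z\prec u$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:strong}]
We may assume that $|T|\ge2$. If $c$ and $c_q$ are small, the hypotheses force $n\ge n_0$.

Suppose that $T$ has growth at most $d$, where $1\le d\le c\eps n/q^3$. Take $r=3d$. For small $c$, Proposition~\ref{prop:system} gives a $(q,2^{11}r)$-system in $\F$, and Lemma~\ref{lem:weak} gives a weak copy of $T$. By Lemma~\ref{lem:growth}(1), this proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:strong} we apply Lemma~\ref{lem:strong}. In case (ii) we use the growth bound of Lemma~\ref{lem:growth}(1). In case (i) we use the bound $d=\Delta\lceil\log_\Delta t\rceil$ of Lemma~\ref{lem:growth}(2), for which $d+D\mu\le3\Delta\log_\Delta t$. In both cases $d+D\mu\le3c_q\eps n$. So for small $c_q$, Proposition~\ref{prop:system} supplies the required system.
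\end{proof}

\section{Corollaries}\label{sec:cor}

We now combine the theorems with a construction to obtain matching bounds. For a tree poset $R$ of height two, let $R^{(q)}$ be obtained by hanging a chain of $q-2$ new elements below each minimal element of $R$. This is a tree poset of height $q$, and $R^{(2)}=R$. In the construction, the size of a set depends on its trace on a fixed part of the ground set. This idea also appears in \cite{GK,ZLZ}.

\begin{proposition}\label{prop:lower}
Let $q\ge2$ and $6400q^3\le k\le n/2$. If $R$ is a tree poset of height two with $d_2(R)>k$, then
\[
 \La(n,R^{(q)})\ge\left(q-1+\frac k{6400n}\right)N.
\]
\end{proposition}

\begin{proof}
Put $m=\lceil n/2\rceil$, $x_0=\lfloor k/2\rfloor+1$ and $f(x)=\max\{0,\lfloor(x-x_0)/2\rfloor\}$. Let
\[
 \G=\{A\subseteq[n]:|A|=m+f(|A\cap[k]|)\},\qquad\F=\G\cup\bigcup_{i=1}^{q-2}\binom{[n]}{m-i}.
\]
Suppose that $A\subsetneq B$ are in $\G$, and that their traces on $[k]$ have sizes $x\le x'$. Then
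\[
 x'-x\le|B\setminus A|=f(x')-f(x)\le\lceil(x'-x)/2\rceil,
\]
so $B\setminus A$ is a single element of $[k]$. In a weak copy of $R^{(q)}$ in $\F$, each element of $R$ lies above a chain of $q-2$ other sets, and hence is mapped into $\G$. As $R$ is connected, its sets agree outside $[k]$ and lie on two consecutive levels. This contradicts $d_2(R)>k$, so $\F$ has no weak copy of $R^{(q)}$.

To estimate $|\G|$, put $n'=n-k$ and compare
\[
 |\G|=\sum_x\binom kx\binom{n'}{m-x+f(x)}\qquad\text{with}\qquad N=\sum_x\binom kx\binom{n'}{m-x}.
\]
The terms differ only if $z:=x-x_0\ge2$. In that case, every $j$ with $m-x\le j<m-x+f(x)$ has $j+1\le(n'-z)/2$, and so $\binom{n'}{j+1}\ge(1+2z/n)\binom{n'}j$. The term therefore grows by a factor of at least $1+2z\lfloor z/2\rfloor/n\ge1+z^2/(2n)$.

Since $m\ge n/2$, the terms with $x\ge k/2$ make up at least half of $N$. The bounds $2^a/(2\sqrt a)\le\binom a{\lfloor a/2\rfloor}\le2^a/\sqrt a$ show that each term is at most $3N/\sqrt k$. So the terms with $z\ge\sqrt k/20$ sum to at least $N/2-(\sqrt k/20+2)\cdot3N/\sqrt k\ge N/4$. It follows that $|\G|\ge(1+k/(3200n))N$.

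Finally, $\binom n{m-i}\ge(1-2i^2/n)N$. The $q-2$ full levels thus contain at least $(q-2-q^3/n)N$ sets, and $q^3\le k/6400$.
\end{proof}

The first consequence is a quantitative form of Theorem~\ref{thm:P}, in which $T$ need not be fixed.

\begin{corollary}
There is an absolute constant $C$ such that the following holds. Let $T$ be a tree poset of height $h\ge2$, let $x\in T$, and let $1\le b\le n/(Ch^3|T|)$. Then
\[
 \La(n,T(x,b))\le\left(h-1+\frac{Ch^3|T|b}n\right)N.
\]
If also $b>6400h^3$, then $\La(n,T(x,b))\ge\bigl(h-1+\frac{b-1}{6400n}\bigr)N$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} used only a bound on the growth, so Lemma~\ref{lem:growth}(3) gives the upper bound. For the lower bound, take a chain $y_1\prec\dots\prec y_h$ in $T$. If $y_{h-1}$ is the parent of $y_h$, then a copy of $y_{h-1}$ lies below $b$ copies of $y_h$ and above a chain of $h-2$ elements. Otherwise a copy of $y_h$ lies above $b$ disjoint chains of $h-1$ elements. In both cases $T(x,b)$ contains $R^{(h)}$ for a star $R$ with $b$ leaves. As $d_2(R)\ge b$, Proposition~\ref{prop:lower} applies with $k=b-1$.
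\end{proof}

For trees of height two, the second term is determined up to an absolute constant.

\begin{corollary}
There is an absolute constant $C$ such that every tree poset $R$ of height two with $C\le d_2(R)\le n/C$ satisfies
\[
 \La(n,R)=\left(1+\Theta\left(\frac{d_2(R)}n\right)\right)N.
\]
More generally, $\La(n,R^{(q)})=(q-1+\Theta_q(d_2(R)/n))N$, where $C$ may now depend on $q$.
\end{corollary}

\begin{proof}
Add $q-2$ new elements to all sets of a copy of $R$, and remove them one at a time along each hanging chain. This shows that $d_q(R^{(q)})\le d_2(R)+q-2$. Now apply Theorem~\ref{thm:main}, and Proposition~\ref{prop:lower} with $k=d_2(R)-1$.
\end{proof}

Next we show that condition (i) of Theorem~\ref{thm:strong} is optimal, even for weak copies.

\begin{corollary}
For every $q\ge2$ there is $C$ such that the following holds. Let $\Delta\ge3$, $t\ge q\Delta$ and $C\le\Delta\log_\Delta t\le n/C$. Consider the tree posets $T$ of height $q$ with at most $t$ elements and maximum degree at most $\Delta$. The maxima of $\La(n,T)$ and of $\La^*(n,T)$ over these posets are both
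\[
 \left(q-1+\Theta_q\left(\frac{\Delta\log_\Delta t}n\right)\right)N.
\]
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:strong}(i), since $\La\le\La^*$. By Proposition~\ref{prop:lower}, it remains to find $R$ with $d_2(R)=\Omega_q(\Delta\log_\Delta t)$ such that $R^{(q)}$ is one of the posets considered.

If $\Delta=3$, let $R$ be a zigzag path with $\lfloor t/q\rfloor$ elements, and use $d_2(R)\ge\log_2|R|$. If $\Delta\ge4$, let $R$ be the complete $(\Delta-2)$-ary tree of depth $\rho=\lfloor\log_\Delta(t/q)\rfloor\ge1$, oriented to have height two. Then $R^{(q)}$ has at most $q\Delta^\rho\le t$ elements and maximum degree at most $\Delta$. For $d=d_2(R)$ we have $(\Delta-2)^\rho\le\binom d{\le\rho}$. This forces $d\ge\rho$, and then $\binom d{\le\rho}\le(ed/\rho)^\rho$ gives $d\ge(\Delta-2)\rho/e$.
\end{proof}

The last consequence is about graphs. Up to the constant in the degree, it extends Long's theorem \cite{Long} from paths to all trees. Write $Q_d$ for the $d$-dimensional hypercube graph.

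\begin{corollary}
Let $d\ge3$. Every subgraph of a hypercube with minimum degree at least $2^{11}d$ contains every tree that is a subgraph of $Q_d$.
\end{corollary}

\begin{proof}
A ball of radius $\rho$ in such a tree has at most $\binom d{\le\rho}$ vertices. Repeat the proof of Lemma~\ref{lem:weak} with $r=d$ and with all edges of length one. Ranks are then needed only to select a list. Here we take as the list of a host vertex the directions of $2^{11}d$ of its edges.
\end{proof}

\end{document}
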